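\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Gaussian law in thin annuli]
{A short proof of the Gaussian law for lattice points in thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hughes and Rudnick that the
lattice point count in an annulus of slowly shrinking width has Gaussian
fluctuations. It needs neither the truncated Vorono\"{\i} formula nor an
enumeration of the diagonal terms in the moments.
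\end{abstract}

\maketitle

\section{Introduction}

Let $r(n)$ count the points $x\in\Z^2$ with $|x|^2=n$, and let $N(t)$
count those with $|x|\le t$. Gauss observed that $N(t)=\pi t^2+O(t)$.
For most radii the error is much smaller: by a theorem of Heath-Brown
\cite{HB}, the quantity
\[
D(t):=\frac{N(t)-\pi t^2}{\sqrt t}
\]
has a limiting distribution when $t$ is drawn uniformly from $[T,2T]$ and
$T\to\infty$. This limit is not Gaussian \cite{BCDL}.

The corresponding quantity for an annulus of width $\rho$ is
\[
S(t,\rho):=\frac{N(t+\rho)-N(t)-\pi(2t\rho+\rho^2)}{\sqrt t}.
\]
Bleher and Lebowitz \cite{BL1,BL2} found that its behaviour depends on
the size of $\rho$:
\begin{itemize}
\item If $\rho$ is fixed, or if $\rho\to\infty$ with $\rho=o(t)$, there
is again a limiting distribution with rapidly decaying tails.
\item If $\rho\to0$ and $\rho t\to\infty$, the natural scale is $\sigma$,
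where $\sigma^2=16\rho\log(1/\rho)$. They conjectured that
$S(t,\rho)/\sigma$ is then asymptotically a standard Gaussian.
\end{itemize}
Hughes and Rudnick \cite{HR} proved the conjecture for widths that shrink
more slowly than any power of the radius. As in their paper, the width
$\rho=\rho(T)$ is held constant while $t$ runs through $[T,2T]$.

\begin{thm}[Hughes--Rudnick]\label{thm:main}
Suppose that $\rho\to0$ as $T\to\infty$, and that
$\rho\gg_\delta T^{-\delta}$ for every $\delta>0$. Put
$\sigma^2=16\rho\log(1/\rho)$. Then every interval $\mathcal A$ satisfies
\[
\lim_{T\to\infty}\frac1T\meas\Bigl\{t\in[T,2T]:
\frac{S(t,\rho)}{\sigma}\in\mathcal A\Bigr\}
=\frac1{\sqrt{2\pi}}\int_{\mathcal A}e^{-x^2/2}\dd x .
\]
\end{thm}

The proof in \cite{HR} computes the moments of a smoothed count against a
smooth weight in $t$. The diagonal terms are sorted by set partitions,
and each block of a partition is estimated by a multiple integral. The
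smoothing of the count is then removed with the truncated Vorono\"{\i}
formula, and the weight by a further approximation. Wigman \cite{W1,W2}
extended the theorem to other lattices, and Lester and Yesha \cite{LY}
proved analogues for the divisor function and for Hecke eigenvalues.
Leung \cite{Leung} obtained it as a case of a result on general
$L$-functions; his proof also uses a Vorono\"{\i} expansion, the smooth
weight and the multiple integrals.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. In
Section~\ref{sec:trunc} we introduce a short trigonometric sum $S_M$
which approximates $S$. The argument then has two steps.

In Section~\ref{sec:dist} we show that $S_M/\sigma$ is asymptotically
Gaussian, working directly with Lebesgue measure. Its moments are close
to those of a sum of independent variables $Y_q$, and the trivial
inequality
\[
\E|Y_q|^m\le(\sup|Y_q|)^{m-2}\,\E Y_q^2
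\]
turns out to be enough to dispose of all cumulants of order $m\ge3$. It
takes the place of the partitions and the multiple integrals.

In Section~\ref{sec:remove} we show that $S-S_M$ is negligible in $L^1$.
In this norm the cost of smoothing the disc can be bounded one lattice
point at a time, with no cancellation. One application of Poisson
summation therefore suffices, and the Vorono\"{\i} formula is not needed.

The simplification lies in these two estimates; the devices around them
are known. The plan of taking moments of a short sum is that of
\cite{HR}. Grouping frequencies by their squarefree part, and modelling
the groups by independent variables, goes back to \cite{HB,BCDL}; compare
also \cite{LY}. Lemma~\ref{lem:model} is a simple form of a comparison
found in Lamzouri \cite[Proposition~3.1]{Lam}. Its proof includes the
linear independence of square roots, due to Besicovitch \cite{Bes}, and
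Liouville's inequality, which we obtain from the trace and the norm as in
\cite[\S4]{Leung}. Smoothing before Poisson summation is classical, and a
trivial bound for the effect of a very fine smoothing is used for a
different problem in \cite[\S2]{LY}. Lemma~\ref{lem:mean} is a case of an
inequality of Ingham \cite{Ing}. All of our lemmas are proved in full.

\section{Truncation}\label{sec:trunc}

Write $e(x)=e^{2\pi ix}$, $\widehat F(y)=\int F(x)e(-x\cdot y)\dd x$, and
\[
\avg{F}=\frac1T\int_T^{2T}F(t)\dd t .
\]
The letters $n,f,q$ denote positive integers, with $q$ always squarefree.
The number $\epsilon>0$ is arbitrarily small and may change from line to
line. Implied constants may depend on $\epsilon$ and on the order $m$ of
a moment.

Besides Poisson summation, Gauss's bound and textbook probability, we
quote three classical facts. Two of them are the divisor bound and
Ramanujan's asymptotic formula \cite{Ram,Wil}:
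\begin{equation}\label{eq:r}
r(n)\ll n^\epsilon,\qquad
\sum_{n\le x}r(n)^2\sim4x\log x\quad(x\to\infty).
\end{equation}
The third concerns the indicator function $\chi_t$ of the disc $|x|\le t$.
For $t\ge1$ and $|y|\ge1$, the asymptotics of the Bessel function $J_1$
give (see \cite[Chapter~IV]{SW})
\begin{equation}\label{eq:disc}
\widehat{\chi_t}(y)=\frac{tJ_1(2\pi t|y|)}{|y|}
=-\frac{\sqrt t\,\cos(2\pi t|y|+\frac\pi4)}{\pi|y|^{3/2}}
+O\Bigl(\frac1{\sqrt t\,|y|^{5/2}}\Bigr).
\end{equation}

Assume the hypotheses of Theorem~\ref{thm:main} from now on, and put
\[
L=1/\rho,\qquad M=L^3 .
\]
Then $L\to\infty$, and every fixed power of $L$ is $o(T)$. We take $T$ so
large that $L\ge3$ and $M\le T$. In particular
$\sigma^2=16L^{-1}\log L\ge L^{-1}$.

Guided by \eqref{eq:disc}, define
\[
D_M(t)=\Re\sum_{n\le M}a_n\,e(t\sqrt n),\qquad
a_n=-\frac{e^{i\pi/4}\,r(n)}{\pi n^{3/4}},
\]
and $S_M(t)=D_M(t+\rho)-D_M(t)$. Setting
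$b_n=a_n(e(\sqrt n/L)-1)/\sigma$, we have
\begin{equation}\label{eq:b}
\frac{S_M(t)}\sigma=\Re\sum_{n\le M}b_n\,e(t\sqrt n),\qquad
|b_n|=\frac{2r(n)}{\pi\sigma n^{3/4}}
\Bigl|\sin\frac{\pi\sqrt n}L\Bigr| .
\end{equation}

\begin{thm}\label{thm:short}
Let $t$ be uniformly distributed in $[T,2T]$. As $T\to\infty$, the
variable $S_M(t)/\sigma$ converges in distribution to a standard
Gaussian.
\end{thm}

\section{The distribution of $S_M$}\label{sec:dist}

Every $n$ can be written uniquely as $qf^2$. Take independent random
variables $\theta_q$, $q\le M$, each uniform on $\R/\Z$, and set
\[
Y_q=\Re\sum_{f\le\sqrt{M/q}}b_{qf^2}\,e(f\theta_q),\qquad
Y=\sum_{q\le M}Y_q .
\]
The substitution $\theta_q=t\sqrt q$ turns $Y$ into $S_M(t)/\sigma$. The
$Y_q$ are independent, and
\begin{equation}\label{eq:Yq}
\E Y_q=0,\qquad \E Y_q^2=\frac12\sum_{f\le\sqrt{M/q}}|b_{qf^2}|^2 .
\end{equation}

\begin{lem}\label{lem:model}
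For each fixed $m\ge1$, we have $\avg{(S_M/\sigma)^m}=\E Y^m+o(1)$.
\end{lem}

\begin{proof}
Expand $Y^m=\sum_k c_k\,e(\sum_qk_q\theta_q)$, a finite sum over integer
vectors $k=(k_q)$. Then $c_0=\E Y^m$, and
\[
\avg{(S_M/\sigma)^m}=\sum_kc_k\avg{e(\alpha_kt)},\qquad
\alpha_k=\sum_qk_q\sqrt q .
\]
Each $k$ that occurs has at most $m$ nonzero entries, and satisfies
$\sum_q|k_q|\sqrt q\le m\sqrt M$.

Fix such a $k\ne0$. The numbers $\sqrt q$ with $k_q\ne0$ generate a field
$K$ of degree $d\le2^m$ over $\Q$. For two different such $q,q'$, the
product $qq'$ is not a square, so $\sqrt{qq'}$ has trace zero. Choosing
$q$ with $k_q\neq0$, we get $\Tr_{K/\Q}(\alpha_k\sqrt q)=dk_qq\ne0$. Thus
$\alpha_k$ is a nonzero algebraic integer, and its norm has absolute
value at least $1$. All its conjugates have absolute value at most
$m\sqrt M$, so $|\alpha_k|\ge(m\sqrt M)^{-2^m}$. Integrating,
\[
|\avg{e(\alpha_kt)}|\le\frac1{T|\alpha_k|}\le\frac{(m\sqrt M)^{2^m}}T .
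\]
Finally, $\sum_{n\le M}|b_n|\le\sigma^{-1}\sum_{n\le M}r(n)\ll L^4$, so
that $\sum_k|c_k|\ll L^{4m}$. The terms with $k\ne0$ therefore contribute
$O(L^{C}/T)=o(1)$, where $C$ depends only on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The cumulants of a bounded random variable $Z$ are defined by
$\log\E e^{sZ}=\sum_{m\ge1}\kappa_m(Z)s^m/m!$ for small $s$, and they add
over independent summands. Each $\kappa_m(Z)$ is a fixed linear
combination of products $\prod_i\E Z^{j_i}$ with $\sum_i j_i=m$, so
$\kappa_m(Z)\ll\E|Z|^m$ by H\"older's inequality.

We have $\kappa_1(Y)=0$. Propositions~\ref{prop:var} and~\ref{prop:high}
below give
\[
\kappa_2(Y)=\E Y^2\to1,\qquad
\kappa_m(Y)\ll\sum_{q\le M}\E|Y_q|^m\to0\quad(m\ge3).
\]
These limits are the cumulants of a standard Gaussian. Moments are
polynomials in cumulants, so the moments of $Y$ tend to the Gaussian
moments. By Lemma~\ref{lem:model}, so do those of $S_M/\sigma$. The
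method of moments \cite[\S30]{Bil} completes the proof.
\end{proof}

\subsection{The variance}

\begin{prop}\label{prop:var}
As $L\to\infty$, we have $\E Y^2\to1$.
\end{prop}

\begin{proof}
Let $\mu_L$ be the measure on $(0,\infty)$ with mass $r(n)^2/(L^2\log L)$
at the point $\sqrt n/L$, for each $n\ge1$. By \eqref{eq:b} and
\eqref{eq:Yq},
\[
\E Y^2=\frac12\sum_{n\le M}|b_n|^2
=\frac1{8\pi^2}\int_{(0,\sqrt L]}\frac{\sin^2\pi u}{u^3}\dd\mu_L(u).
\]
Ramanujan's formula in \eqref{eq:r} gives $\mu_L((0,u])\to8u^2$ for each
$u>0$. Hence $\mu_L$ converges weakly to $16u\dd u$ on each interval
$(2^j,2^{j+1}]$, $j\in\Z$. The same formula gives
$\mu_L((0,u])\ll u^2\log(2+u)$ uniformly for $u>0$ and $L\ge3$. As the
integrand is $O(\min(u^{-1},u^{-3}))$, the $j$th interval contributes
$O((1+|j|)2^{-|j|})$, uniformly in $L$. Dominated convergence in the sum
over $j$ now yields
\[
\E Y^2\to\frac2{\pi^2}\int_0^\infty\frac{\sin^2\pi u}{u^2}\dd u=1 .
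\qedhere
\]
\end{proof}

\subsection{The higher moments}

\begin{prop}\label{prop:high}
For each fixed $m\ge3$, we have
$\sum_{q\le M}\E|Y_q|^m\ll L^{-1+\epsilon}$.
\end{prop}

\begin{proof}
In \eqref{eq:b} we have $r(n)\ll L^\epsilon$ and $\sigma^{-1}\le\sqrt L$.
The inequalities $|\sin x|\le\sqrt x$ and $|\sin x|\le x$, valid for
$x\ge0$, give respectively
\[
|b_n|\ll\frac{L^\epsilon}{\sqrt n},\qquad
|b_n|^2\ll\frac{L^{-1+\epsilon}}{\sqrt n}.
\]
Put $n=qf^2$ and sum over $f$. Since $\sum_{f\le M}1/f\ll L^\epsilon$, we
obtain
\[
\sup|Y_q|\ll\frac{L^\epsilon}{\sqrt q},\qquad
\E Y_q^2\ll\frac{L^{-1+\epsilon}}{\sqrt q}.
\]
As $m\ge3$, it follows that
\[
\sum_{q\le M}\E|Y_q|^m\le\sum_{q\le M}(\sup|Y_q|)^{m-2}\,\E Y_q^2
\ll L^{-1+\epsilon}\sum_{q\le M}\frac1q\ll L^{-1+\epsilon}.
\qedhere
\]
\end{proof}

\section{Removing the truncation}\label{sec:remove}

It remains to compare $D$ with $D_M$. We do this on $[T,3T]$, which
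contains both the inner and the outer radius of every annulus under
consideration.

\begin{lem}\label{lem:mean}
For any complex numbers $z_n$,
\[
\frac1T\int_T^{3T}\Bigl|\sum_{n\le T^2}z_n\,e(t\sqrt n)\Bigr|^2\dd t
\ll\sum_{n\le T^2}|z_n|^2 .
\]
\end{lem}

\begin{proof}
The function $w(u)=(\sin u/u)^2$ is nonnegative and has a positive
minimum on $[1,3]$. At the cost of a constant, we may therefore insert
the factor $w(t/T)$ and integrate over all of $\R$. The result is
\[
\sum_{n,n'\le T^2}z_n\overline{z_{n'}}\;
\widehat w\bigl(T(\sqrt{n'}-\sqrt n)\bigr).
\]
Now $\widehat w$ is supported in $[-1/\pi,1/\pi]$, whereas
$T|\sqrt{n'}-\sqrt n|\ge1/2$ if $n\ne n'$. Only the terms with $n=n'$
survive.
\end{proof}

\begin{lem}\label{lem:L1}
We have
\[
\frac1T\int_T^{3T}|D(t)-D_M(t)|\dd t\ll M^{-1/5}.
\]
\end{lem}

\begin{proof}
Fix a smooth radial function $\psi\ge0$ on $\R^2$, supported in the unit
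disc, with $\int\psi=1$. Then $\widehat\psi(y)=\phi(|y|)$, where $\phi$ is
real and
\[
|\phi(u)|\le1,\qquad \phi(u)=1+O(u),\qquad \phi(u)\ll u^{-4}\qquad(u>0).
\]
Put $h=T^{-3/4}$ and $\psi_h(x)=h^{-2}\psi(x/h)$, and define
\[
\widetilde N(t)=\sum_{x\in\Z^2}(\chi_t*\psi_h)(x),\qquad
\widetilde D(t)=\frac{\widetilde N(t)-\pi t^2}{\sqrt t}.
\]

The weight $(\chi_t*\psi_h)(x)$ lies in $[0,1]$, and it equals
$\chi_t(x)$ unless $t$ is within $h$ of $|x|$. So each lattice point
contributes at most $2h$ to $\int_T^{3T}|N-\widetilde N|\dd t$, and only
the $O(T^2)$ points with $|x|\le3T+1$ contribute at all. Hence
\begin{equation}\label{eq:smooth}
\frac1T\int_T^{3T}|D-\widetilde D|\dd t\ll T^{-3/2}\cdot hT^2=T^{-1/4}.
\end{equation}

Since $\chi_t*\psi_h$ is smooth and compactly supported, Poisson
summation gives
$\widetilde N(t)=\sum_{y\in\Z^2}\widehat{\chi_t}(y)\phi(h|y|)$. The term
$y=0$ is $\pi t^2$. In the other terms we insert \eqref{eq:disc}. As
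$\sum_{y\ne0}|y|^{-5/2}$ converges, we find for $t\in[T,3T]$ that
\[
\widetilde D(t)=\Re\sum_{n\ge1}a_n\,\phi(h\sqrt n)\,e(t\sqrt n)+O(T^{-1}).
\]
The terms with $n>T^2$ contribute
$\ll h^{-4}\sum_{|y|>T}|y|^{-11/2}\ll T^{-1/2}$. Therefore
\[
\widetilde D(t)-D_M(t)=\Re\sum_{n\le T^2}z_n\,e(t\sqrt n)+O(T^{-1/2}),
\qquad z_n=a_n\bigl(\phi(h\sqrt n)-\mathbf 1_{n\le M}\bigr).
\]
The divisor bound gives $|a_n|^2\ll n^{-7/5}$, and $M\le T$ gives
$h^2M\le M^{-1/2}$. Thus
\[
\sum_{n\le T^2}|z_n|^2\ll h^2M\sum_{n\le M}n^{-7/5}+\sum_{n>M}n^{-7/5}
\ll M^{-2/5}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mean},
\[
\frac1T\int_T^{3T}|\widetilde D-D_M|\dd t\ll M^{-1/5}+T^{-1/2}.
\]
Adding \eqref{eq:smooth} and using $M\le T$ once more proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\in[T,2T]$. Gauss's bound says that $D(t+\rho)\ll\sqrt T$, so
\[
S(t,\rho)=\sqrt{1+\rho/t}\;D(t+\rho)-D(t)=D(t+\rho)-D(t)+O(T^{-1/2}).
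\]
Apply Lemma~\ref{lem:L1} to both values of $D$. Since $M=L^3\le T$ and
$\sigma^{-1}\le\sqrt L$, we get
\[
\avg{\Bigl|\frac{S(t,\rho)}\sigma-\frac{S_M(t)}\sigma\Bigr|}
\ll L^{1/2}M^{-1/5}=L^{-1/10}\to0 .
\]
By Markov's inequality, the difference tends to zero in probability.
Theorem~\ref{thm:short} then shows that $S(t,\rho)/\sigma$ converges in
distribution to a standard Gaussian. This law has no atoms, so the
asserted limit holds for every interval $\mathcal A$.
\end{proof}

\end{document}
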